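\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Lcal}{\mathcal L}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\ideal}{ideal}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\title{Hierarchical zonotopal power ideals via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
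A hierarchical zonotopal power ideal is determined by a finite sequence of vectors $X$, an integer $k\ge -1$ and an upper set of flats of $X$. The main theorem about these ideals, due to Lenz, gives a spanning set for the kernel and, if $k\le 0$, an explicit finite set of generators. It was proved by deletion and contraction.

We give a short direct proof of the whole theorem. We divide a polynomial by the product of the linear forms in $X$, expand the quotient into partial fractions and read off one leading coefficient. The proof uses only linear algebra and Taylor's formula.
\end{abstract}

\section{Introduction}

Let $X$ be a finite spanning sequence of linear forms on $\R^r$. Write $p_Y$ for the product of the forms in a subsequence $Y$, and $m(\eta)$ for the number of forms in $X$ that do not vanish at $\eta\in\R^r$. Let $D_\eta$ be the derivative in direction $\eta$. A basic result of zonotopal algebra \cite{AP,BDR,HR} says that
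\begin{equation}\label{eq:central}
 \{f : D_\eta^{m(\eta)}f=0 \text{ for all } \eta\neq 0\}
 =\spa\{p_Y : X\setminus Y \text{ has rank } r\},
\end{equation}
where $f$ ranges over polynomials. Moreover, only the normals of hyperplanes spanned by elements of $X$ need to be tested.

Matthias Lenz \cite{Lenz} extended this to the exponents $m(\eta)+k+\chi(\eta)$, where $k\ge -1$ and $\chi$ is the indicator function of an upper set of flats. His Main Theorem is restated below as Theorem~\ref{thm:main}. In this paper we prove it by partial fractions. The equation $D_\eta^{m(\eta)+k+\chi(\eta)}f=0$ bounds the growth of $f/p_X$ in direction $\eta$. In a suitable expansion of $f/p_X$, we discard the terms that come from the proposed spanning set. If anything is left, we exhibit a direction in which it grows too fast.

\smallskip
The description \eqref{eq:central} by differential equations goes back to Carl de Boor, Nira Dyn and Amos Ron \cite{BDR}. Shifted exponents were studied by Olga Holtz and Amos Ron \cite{HR} and by Federico Ardila and Alexander Postnikov \cite{AP,APc}. Upper sets were introduced into the theory by Holtz, Ron and Zhiqiang Xu \cite{HRX}.

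The only earlier proof of the full theorem that we know is the one in \cite{Lenz}, which extends the induction in \cite{AP}. It treats two base cases, follows upper sets, maximal missing flats and chosen normals through deletion and contraction, and verifies in five steps that a sequence of kernels is exact. Recently, Colin Crowley and Matt Larson \cite{CL} described kernels of power ideals as spaces of sections of line bundles on augmented wonderful varieties, and obtained such exact sequences from cohomology vanishing. They use Lenz's theorem as an input when they recover the formulas of \cite{HRX}. The proof below needs no minors, exact sequences or dimension counts, and it assumes no earlier result on power ideals, not even \eqref{eq:central}.

Several of its ingredients are known. Degrees along a direction are used in \cite{AP,Lenz}, and in \cite{CL} they appear as pole orders at infinity. Reducing a numerator modulo the factors of the denominator is a standard step in multivariate partial fractions; see \cite{KY} for references to that subject. Decompositions of products and reciprocals of linear forms according to flats appear in \cite{Berget,BV,HT,OT,Terao}. Closest to our argument is the work of Michel Brion and Mich\`ele Vergne \cite{BV}. They allow poles of any order and characterize the span of the reciprocals of spanning products by vanishing at infinity in all directions. Our contribution is to show that a comparison of leading terms yields all of Lenz's theorem. For the statement about finitely many generators, the point is to reduce the numerators along an ordered basis taken from $X$. A nonconstant numerator is then detected by the normal of a single hyperplane.

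\paragraph{Organization of the article}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} contains the statement of the theorem, two lemmas and the proof. Section~\ref{sec:examples} illustrates the proof in rank two.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
We follow the notation of \cite{Lenz}. Let $V$ be a vector space of dimension $r\ge1$ over a field $\K$ of characteristic zero, and let $X$ be a finite sequence that spans $U:=V^*$. Subsequences are treated as sets of positions, so repeated vectors are counted separately. We regard $\sym(U)$ as the ring of polynomial functions on $V$. For $Y\subseteq X$ we put $p_Y:=\prod_{x\in Y}x\in\sym(U)$. The set $\N$ contains $0$.

\paragraph{Matroids and posets}
For $Z\subseteq X$, let $\rk(Z):=\dim\spa(Z)$ and let $\cl(Z)$ consist of the elements of $X$ that lie in $\spa(Z)$. The subsequences of the form $\cl(Z)$ are the \emph{flats}; they form a lattice $\Lcal(X)$ under inclusion. Flats of rank $r-1$ are called \emph{hyperplanes}. A vector $\eta\in V$ is a \emph{defining normal} for the flat $C=\{x\in X:x(\eta)=0\}$, and we write $m(\eta)=m(C):=|X\setminus C|$. Note that $C=X$ if and only if $\eta=0$.

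An \emph{upper set} is a subset $J\subseteq\Lcal(X)$ that is closed under passing to larger flats. The maximal elements of $\Lcal(X)\setminus J$ are its \emph{maximal missing flats}. Let $\chi$ be the indicator function of $J$. We put $\chi(Z):=\chi(\cl(Z))$ for $Z\subseteq X$, and $\chi(\eta):=\chi(C)$ if $\eta$ is a defining normal for $C$.

\paragraph{Homogeneous ideals and their kernels}
The algebra $\sym(V)$ acts on $\sym(U)$, with $\eta\in V$ acting as the directional derivative $D_\eta$. The \emph{kernel} of a homogeneous ideal $\Ical\subseteq\sym(V)$ is its orthogonal complement $\ker\Ical\subseteq\sym(U)$ under the pairing $\langle f,q\rangle:=(qf)(0)$. Equivalently, it consists of the polynomials annihilated by a set of generators of $\Ical$. The pairing is perfect in each degree, so $\ker\Ical$ determines $\Ical$.

\paragraph{Directional degrees}
Let $\F$ be the field of fractions of $\sym(U)$. For $g\in\F$ and $\eta\in V$, let $g_\eta\in\F(t)$ be the rational function $g(v+t\eta)$. It is obtained by replacing each $u\in U$ with $u+t\,u(\eta)$. We expand $g_\eta$ in descending powers of $t$ and write $[t^d]g_\eta\in\F$ for the coefficient of $t^d$. The highest exponent that occurs is denoted $\deg_\eta g$, with $\deg_\eta0=-\infty$. This degree is additive on products.

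For a polynomial $f$, Taylor's formula reads $f_\eta=\sum_i(D_\eta^if)\,t^i/i!$. Hence, for $e\in\N$,
\begin{equation}\label{eq:taylor}
 D_\eta^ef=0\quad\Longleftrightarrow\quad\deg_\eta f<e.
\end{equation}

\section{The kernels of hierarchical zonotopal power ideals}\label{sec:main}

We first state the theorem. The second subsection contains the easy inclusion and the partial fraction expansion, and the third contains the proof.

\subsection{Definitions and the Main Theorem}

\begin{Definition}[\cite{Lenz}]\label{def:main}
Let $k\ge-1$ be an integer and $J\subseteq\Lcal(X)$ a nonempty upper set. Let $E$ be a function that selects a defining normal $E(C)$ for each flat $C$. Put
\begin{align*}
 \Ical(X,k,J)&:=\ideal\bigl\{D_\eta^{m(\eta)+k+\chi(\eta)}:\eta\in V\setminus\{0\}\bigr\},\\
 \Ical'(X,k,J,E)&:=\ideal\bigl\{D_{E(C)}^{m(C)+k+\chi(C)}:C\text{ a hyperplane or a maximal missing flat}\bigr\}.
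\end{align*}
For $k\ge0$, put
\[
 \Pcal(X,k,J):=\spa\{hp_Y: Y\subseteq X,\ h\in\sym(U),\ \deg h<k+\chi(X\setminus Y)\}.
\]
In particular, $\Pcal(X,0,J)$ is spanned by the $p_Y$ with $\cl(X\setminus Y)\in J$. Finally, put
\[
 \Pcal(X,-1,J):=\spa\{p_Y: Y\subseteq X,\ |Y\setminus C|<m(C)-1+\chi(C)\text{ for all flats }C\ne X\}.
\]
\end{Definition}

\begin{Theorem}[Main Theorem of \cite{Lenz}]\label{thm:main}
In the setting of Definition~\ref{def:main}, suppose that $k\ge0$, or that $k=-1$ and $J$ contains every hyperplane. Then
\[
 \Pcal(X,k,J)=\ker\Ical(X,k,J)\subseteq\ker\Ical'(X,k,J,E).
\]
If $k\in\{-1,0\}$, then all three spaces are equal and $\Ical'(X,k,J,E)$ does not depend on $E$.
\end{Theorem}

\subsection{Basic results}

A zero vector in $X$ lies in every flat, and any product containing it is zero. Removing it changes none of the spaces and ideals above. We therefore assume that all elements of $X$ are nonzero.

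If $\eta$ is a defining normal for $C$, then $\deg_\eta p_Z=|Z\setminus C|$ for all $Z\subseteq X$. In particular $\deg_\eta p_X=m(\eta)$, and for $\eta\ne0$ we obtain from \eqref{eq:taylor}
\begin{equation}\label{eq:growth}
 D_\eta^{m(\eta)+k+\chi(\eta)}f=0
 \quad\Longleftrightarrow\quad
 \deg_\eta(f/p_X)<k+\chi(\eta).
\end{equation}
The first lemma is the usual degree count (cf.\ \cite{HR,Lenz}).

\begin{Lemma}\label{lem:easy}
$\Pcal(X,k,J)\subseteq\ker\Ical(X,k,J)\subseteq\ker\Ical'(X,k,J,E)$.
\end{Lemma}

\begin{proof}
Since $X\in J$, every generator of $\Ical'$ is a generator of $\Ical$. This gives the second inclusion. For $k=-1$, the first is immediate from \eqref{eq:taylor} and $\deg_\eta p_Y=|Y\setminus C|$.

Let $k\ge0$, let $\eta\neq0$ be a defining normal for $C$, and let $\deg h<k+\chi(Z)$, where $Z=X\setminus Y$. Then
\[
 \deg_\eta(hp_Y/p_X)=\deg_\eta(h/p_Z)<k+\chi(Z)-|Z\setminus C|\le k+\chi(C).
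\]
The last inequality holds because either $|Z\setminus C|\ge1$, or $Z\subseteq C$ and hence $\chi(Z)\le\chi(C)$. Now apply \eqref{eq:growth}.
\end{proof}

Fix a basis $b_1,\dots,b_r$ of $U$ that consists of elements of $X$. For $\alpha\in\N^r$, write $b^\alpha:=\prod_ib_i^{\alpha_i}$ and $|\alpha|:=\sum_i\alpha_i$. For $Z\subseteq X$, let
\[
 A(Z):=\{i: b_i\notin\spa(Z,b_1,\dots,b_{i-1})\}.
\]
This set depends only on $\cl(Z)$, and the $b_i$ with $i\in A(Z)$ form a basis of $U/\spa(Z)$. We call the expression $b^\alpha/p_Z$ \emph{reduced} if $\alpha_i=0$ for all $i\notin A(Z)$.

\begin{Lemma}\label{lem:pf}
For every $f\in\sym(U)$, the quotient $f/p_X$ is a $\K$-linear combination of linearly independent reduced fractions.
\end{Lemma}

\begin{proof}
The quotient is a linear combination of fractions $b^\alpha/p_X$. Suppose that a fraction $b^\alpha/p_Z$ is not reduced. Then $b^\alpha=b^\beta b_i$ for some $i\notin A(Z)$, and we can write $b_i=\sum_{z\in Z}\lambda_zz+\sum_{j<i}\mu_jb_j$. Thus
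\[
 \frac{b^\alpha}{p_Z}=\sum_{z\in Z}\lambda_z\frac{b^\beta}{p_{Z\setminus z}}+\sum_{j<i}\mu_j\frac{b^\beta b_j}{p_Z}.
\]
Give $b^\alpha$ the weight $\alpha_1+2\alpha_2+\dots+r\alpha_r$. All numerators on the right have smaller weight than $b^\alpha$, so after finitely many such steps only reduced fractions remain. Choose among them a basis of their span.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge0$, and let $f$ be a polynomial outside $\Pcal(X,k,J)$. We show in part~(i) that $f\notin\ker\Ical(X,k,J)$, and in part~(ii) that $f\notin\ker\Ical'(X,0,J,E)$ if $k=0$. Together with Lemma~\ref{lem:easy}, this proves the statements about kernels for $k\ge0$.

Expand $g:=f/p_X$ as in Lemma~\ref{lem:pf}:
\begin{equation}\label{eq:expansion}
 g=\sum_{(\alpha,Z)\in T}c_{\alpha,Z}\,\frac{b^\alpha}{p_Z},\qquad c_{\alpha,Z}\in\K\setminus\{0\}.
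\end{equation}
If $|\alpha|<k+\chi(Z)$, then $p_X\cdot b^\alpha/p_Z$ lies in $\Pcal(X,k,J)$, and hence in both kernels. After subtracting such terms, we may assume that
\begin{equation}\label{eq:bad}
 |\alpha|\ge k+\chi(Z)\qquad\text{for all }(\alpha,Z)\in T.
\end{equation}
The set $T$ is nonempty because $f\notin\Pcal(X,k,J)$. By linear independence, \emph{no nonempty subsum of \eqref{eq:expansion} is zero}. In view of \eqref{eq:growth}, our task is to find a vector $\eta\neq0$ with
\begin{equation}\label{eq:goal}
 \deg_\eta g\ge k+\chi(\eta).
\end{equation}
In part~(ii), $\eta$ must be one of the normals that occur in $\Ical'$. All sums below run over pairs $(\alpha,Z)\in T$.

\medskip\noindent
\emph{(i) The ideal $\Ical$ for $k\ge0$.}
Let $d$ be the largest value of $|\alpha|$ in $T$. Let $C$ be minimal among the flats $\cl(Z)$ of the terms with $|\alpha|=d$. By \eqref{eq:bad}, $d\ge k+\chi(C)$. This forces $C\ne X$: otherwise $A(C)=\emptyset$ would give $d=0$, while $\chi(X)=1$.

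Let $\eta$ be a defining normal for $C$. Since $\deg_\eta(b^\alpha/p_Z)\le|\alpha|-|Z\setminus C|$, a term can contribute to $[t^d]g_\eta$ only if $|\alpha|=d$ and $Z\subseteq C$. By minimality, $\cl(Z)=C$ for these terms. Therefore
\begin{equation}\label{eq:lead}
 [t^d]g_\eta=\sum_{|\alpha|=d,\ \cl(Z)=C}\frac{c_{\alpha,Z}}{p_Z}\prod_{i\in A(C)}b_i(\eta)^{\alpha_i}.
\end{equation}
The values $b_i(\eta)$, $i\in A(C)$, are coordinates on the space $C^\perp\subseteq V$ on which all elements of $C$ vanish. View the right side of \eqref{eq:lead} as a polynomial $L(\eta)$ in these coordinates, with coefficients in $\F$. For each $\alpha$ that occurs, the corresponding coefficient is $b^{-\alpha}$ times a nonempty subsum of \eqref{eq:expansion}. So $L\ne0$.

No element of $X\setminus C$ vanishes identically on $C^\perp$. As $\K$ is infinite, there is an $\eta\in C^\perp$ with $L(\eta)\,p_{X\setminus C}(\eta)\ne0$. This $\eta$ is a defining normal for $C$, and $\deg_\eta g\ge d\ge k+\chi(C)$. This is \eqref{eq:goal}.

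\medskip\noindent
\emph{(ii) The ideal $\Ical'$ for $k=0$.}

\smallskip
\emph{Case 1: $\alpha=0$ for every term.}
Pick $(0,Z_0)\in T$. By \eqref{eq:bad}, $\chi(Z_0)=0$, so $Z_0$ is contained in a maximal missing flat $M$. For $\eta=E(M)$ we have $\deg_\eta(1/p_Z)=-|Z\setminus M|$. Hence
\[
 [t^0]g_\eta=\sum_{Z\subseteq M}\frac{c_{0,Z}}{p_Z}.
\]
This is a nonempty subsum of \eqref{eq:expansion}, so $\deg_\eta g\ge0=\chi(M)$.

\smallskip
\emph{Case 2: $\alpha\ne0$ for some term.}
Let $j$ be the largest index such that $b_j$ occurs in a numerator. Let $d\ge1$ be the largest exponent of $b_j$, attained in a term with denominator $p_{Z_0}$. That term is reduced, so $b_j\notin\spa(Z_0,b_1,\dots,b_{j-1})$. Consequently, some hyperplane $H$ of $X$ contains $Z_0,b_1,\dots,b_{j-1}$ but not $b_j$. (Take a maximal independent subsequence of $Z_0,b_1,\dots,b_{j-1}$, add $b_j$, extend to a basis inside $X$, remove $b_j$ and take the closure.)

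Let $\eta=E(H)$. Translation by $t\eta$ fixes $b_1,\dots,b_{j-1}$, and $b_{j+1},\dots,b_r$ occur in no numerator. Thus $\deg_\eta(b^\alpha/p_Z)=\alpha_j-|Z\setminus H|\le d$ for every term, and
\[
 [t^d]g_\eta=\Bigl(\frac{b_j(\eta)}{b_j}\Bigr)^{d}\sum_{\alpha_j=d,\ Z\subseteq H}c_{\alpha,Z}\,\frac{b^\alpha}{p_Z}.
\]
Here $b_j(\eta)\ne0$, and the sum is again a nonempty subsum of \eqref{eq:expansion}. So $\deg_\eta g\ge d\ge1\ge\chi(H)$.

\medskip\noindent
\emph{(iii) The case $k=-1$.}
Now $J$ contains all hyperplanes. By Lemma~\ref{lem:easy}, it suffices to prove
\[
 \ker\Ical'(X,-1,J,E)\subseteq\ker\Ical'(X,0,\{X\},E)=\Pcal(X,0,\{X\})\subseteq\Pcal(X,-1,J).
\]
The maximal missing flats of $\{X\}$ are the hyperplanes $H$. So $\Ical'(X,0,\{X\},E)$ is generated by the powers $D_{E(H)}^{m(H)}$, and these are also generators of $\Ical'(X,-1,J,E)$. This gives the first inclusion. The equality is part~(ii). For the last inclusion, suppose that $X\setminus Y$ spans $U$, and let $C\ne X$ be a flat. Then
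\[
 m(C)-|Y\setminus C|=|(X\setminus Y)\setminus C|\ge r-\rk(C)>1-\chi(C),
\]
because either $r-\rk(C)\ge2$, or $C$ is a hyperplane and lies in $J$. Hence $p_Y\in\Pcal(X,-1,J)$.

\medskip\noindent
\emph{(iv) Independence of $E$.}
For $k\in\{-1,0\}$, the homogeneous ideals $\Ical'(X,k,J,E)$ and $\Ical(X,k,J)$ have the same kernel. They are therefore equal, and the second does not involve $E$.
\end{proof}

\begin{Remark}
Let $a:\Lcal(X)\to\N$ satisfy $a(X)\ge1$, and $a(C)\le a(C')\le a(C)+1$ whenever $C'$ covers $C$. Extend $a$ to subsequences and to vectors in the same way as $\chi$. Then $a(Z)\le a(C\cup Z)\le a(C)+|Z\setminus C|$. Hence Lemma~\ref{lem:easy} for $\Ical$ and part~(i) remain valid with $a$ in place of $k+\chi$, and they give
\[
 \ker\ideal\{D_\eta^{m(\eta)+a(\eta)}:\eta\ne0\}=\spa\{hp_Y:\deg h<a(X\setminus Y)\}.
\]
Spaces with variable degree bounds of this kind were studied by Nan Li and Amos Ron \cite{LR}.
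\end{Remark}

\section{Examples}\label{sec:examples}

In both examples, $V=\K^2$ with coordinate functions $b_1=x$ and $b_2=y$. The first shows the two cases of part~(ii). The second shows why the normal in part~(i) cannot be prescribed.

\begin{Example}
Let $X=(x,y,x+y)$, $k=0$ and $J=\{X,(x),(x+y)\}$, as in \cite[Section~7]{Lenz}. The reduced fractions are
\[
 x^iy^j,\qquad \frac{y^j}{x},\qquad \frac{x^i}{y},\qquad \frac{x^i}{x+y}\qquad(i,j\in\N)
\]
and the fractions $1/p_Z$ with $|Z|\ge2$. For instance,
\[
 \frac{x^2}{p_X}=\frac1y-\frac1{x+y},\qquad\qquad
 \frac{y^3}{p_X}=\frac yx-1+\frac{x}{x+y}.
\]
In the first expansion we discard the second term, since $(x+y)\in J$. Case~1 then applies with $M=(y)$. The normal $\eta=(1,0)$ gives $[t^0]g_\eta=1/y$, so the generator $D_\eta^2$ does not annihilate $x^2$.

In the second expansion nothing is discarded. Case~2 applies with $j=2$, $d=1$ and $H=(x)$. The normal $\eta=(0,1)$ gives $[t^1]g_\eta=1/x$, so the generator $D_\eta^3$ does not annihilate $y^3$.
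\end{Example}

\begin{Example}
Let $X=(x,y)$, $k=1$, $J=\{X,(x),(y)\}$ and $E(\emptyset)=(\lambda,\mu)$ with $\lambda\mu\ne0$. For $f=xy(\mu x-\lambda y)$ we have $g=\mu x-\lambda y$. In part~(i) we find $d=1$, $C=\emptyset$ and $L(\eta)=\mu\eta_1-\lambda\eta_2$, so $f\notin\ker\Ical(X,1,J)$.

However, $L$ vanishes at $E(\emptyset)$. The function $g$ has degree $0$ in that direction and degree $1$ along both hyperplane normals. By \eqref{eq:growth}, $f\in\ker\Ical'(X,1,J,E)$. Thus the inclusion in Theorem~\ref{thm:main} can be strict when $k=1$.
\end{Example}

\end{document}
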